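# A SHORT PROOF OF THE SILVER–WILLIAMS LIMIT THEOREM

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** Silver and Williams showed that the Mahler measure of the Alexander polynomial of a link in a homology 3-sphere is the limit of the measures obtained after $1/q$ surgery on one component, provided that this component links some other one nontrivially. Their proof rests on the Boyd–Lawton theorem. We give a short proof that uses neither that theorem nor any estimate of the set on which a polynomial is small. The analysis comes down to Hurwitz's theorem and a Riemann sum, and the topology to one minor from each of two Alexander matrices. The same matrices settle the case in which the linking numbers vanish.

## 1. Introduction.

Let $f$ be a complex Laurent polynomial in $d$ variables. Its *logarithmic Mahler measure* $m(f)$ is the mean value of $\log|f|$ over the unit torus $\mathbf S^d\subset\mathbf C^d$, and its *Mahler measure* is $M(f)=e^{m(f)}$ [**Mah62**]. Thus $M(0)=0$. We have $m(fg)=m(f)+m(g)$. An invertible monomial change of variables preserves Haar measure, and so does not alter $m$.

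In one variable, if $f=c\,x^k\prod_j(x-z_j)$ with $c\neq0$, then Jensen's formula gives
$$m(f)=\log|c|+\sum_j\log\max(1,|z_j|)\ \ge\ \log|c|. \tag{1.1}$$
Applying (1.1) to one variable at a time shows that $\log|f|$ is integrable over $\mathbf S^d$ for every $f\ne0$. It also shows that $M(v-1)=1$ for every monomial $v\neq1$ with coefficient $1$.

Lehmer [**Leh33**] asked whether Mahler measures of integer polynomials can exceed $1$ by arbitrarily little. With this question in mind, Silver and Williams [**SW04**] studied how the measure of an Alexander polynomial responds to surgery. Our purpose is to prove their limit theorem directly from the definitions and textbook facts.

Let $L$ be an oriented link of $\mu$ components in an oriented homology 3-sphere, and let $G$ be the fundamental group of its exterior. The abelianization $g\mapsto\bar g$ maps $G$ onto the free abelian group on the meridian classes $u_1,\dots,u_\mu$. Its group ring is $\mathcal R_\mu=\mathbf Z[u_1^{\pm1},\dots,u_\mu^{\pm1}]$, and we write $\doteq$ for equality up to a unit.

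Suppose that $G=\langle g_0,\dots,g_k\mid r_1,\dots,r_k\rangle$. The *Alexander matrix* is the $k\times(k+1)$ matrix of abelianized Fox derivatives $\partial r_i/\partial g_j$. It presents the Alexander module. Let $D_j$ be the determinant that remains when the column of $g_j$ is deleted. The *Alexander polynomial* is $\Delta_L\doteq\gcd(D_0,\dots,D_k)$, and it does not depend on the presentation (see [**CF63**], [**Kaw96**]). The following classical rule recovers it from a single minor.

**Lemma 1.1.** *Put $\delta_1=u_1-1$, and $\delta_\mu=1$ for $\mu\ge2$. Then $\delta_\mu D_j\doteq(\bar g_j-1)\Delta_L$ for every $j$.*

**Proof.** By Fox's identity $\sum_j(\partial r/\partial g_j)(g_j-1)=r-1$, the matrix annihilates the nonzero vector $(\bar g_j-1)_j$. It also annihilates the cofactor vector $((-1)^jD_j)_j$. Either the cofactors all vanish, or the kernel over the field of fractions is a line. In both cases $(-1)^jD_j=c\,(\bar g_j-1)$ for a fraction $c$ independent of $j$. The elements $\bar g_j-1$ generate the ideal $(u_1-1,\dots,u_\mu-1)$, so their greatest common divisor is $\delta_\mu$. Hence $\Delta_L\doteq c\,\delta_\mu$. ∎

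## 2. Surgery and limits of Mahler measure.

From now on $l=l_1\cup\dots\cup l_d$ is an oriented link in a homology 3-sphere, with $d\ge2$ and exterior $E$. Let $T\subset\partial E$ be the torus around $l_d$. Let $a,b\in\pi_1T$ be the meridian and the preferred longitude of $l_d$.

**Definition 2.1.** For an integer $q\ge0$, perform $1/q$ *surgery* on $l_d$: remove its tubular neighborhood and attach a solid torus along $T$ so that $ab^q$ bounds a disk. The result is again a homology 3-sphere, and the other $d-1$ components form a link $l(q)$ in it. In particular, $l(0)$ is the sublink $l'=l_1\cup\dots\cup l_{d-1}$.

We abbreviate
$$u=(u_1,\dots,u_{d-1}),\qquad \lambda_i=\mathrm{Lk}(l_i,l_d),\qquad u^\lambda=u_1^{\lambda_1}\cdots u_{d-1}^{\lambda_{d-1}},\qquad\delta=\delta_{d-1}.$$
So $\delta=u_1-1$ when $d=2$, and $\delta=1$ otherwise.

**Theorem 2.2.** [**SW04**] *If $\lambda=(\lambda_1,\dots,\lambda_{d-1})\neq0$, then*
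$$\lim_{q\to\infty}M(\Delta_{l(q)})=M(\Delta_l).$$

**Remarks 2.3.** 1. The proof in [**SW04**] first expresses $\Delta_{l(q)}$ as a specialization of $\Delta_l$, using an exact sequence of abelian covers and results on orders of modules. It then quotes the Boyd–Lawton theorem, and deduces the required limit by an argument with integer vectors.

The difficulty lies in the quoted theorem, because $\log|f|$ may be unbounded on the torus. Lawton [**Law83**] overcomes this with a bound, uniform over monic polynomials having a given number of terms, on the measure of the set where the polynomial is small. The extension in [**BGMP24**] uses a bound of the same kind. Boyd's earlier treatment of two variables [**Boy81**] analyzes the algebraic functions defined by $f(x,y)=0$ (see also [**Con11**]). Rubin [**Rub26**] reports a direct argument for an instance that arises in the study of Salem numbers.

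2. What we contribute is the proof of Lemma 3.2 and Corollary 3.3, whose statements are known. After a rescaling, the singular integrals belong to one continuous family, and no estimate near the zeros is needed. In return we obtain no rate of convergence, and we treat only the substitutions that surgery produces.

The individual devices are old. For continuous integrands the limit appears in [**Boy81′**], and passing to a Riemann sum is a familiar way to prove it (compare [**CLMMM21**, Lemma 5.1]). Controlling integrals of $\log|F|$ by dividing out the zeros of $F$ is standard in the theory of almost periodic functions [**JT45**].

3. The surgery formula (3.2) below is equation (3.3) of [**SW04**], where it is also traced to Fox [**Fox60**]. Our derivation uses the fact that surgery makes a commutator relator redundant. Silver and Williams observed this for Wirtinger presentations in [**SW12**, Lemma 3.1]. We take the meridian and longitude themselves as generators, which makes the formula visible in the matrix.

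When $\lambda=0$ the same matrices give an exact formula. That $\Delta_{l(q)}$ is then affine in $q$ was shown for links in $S^3$ in [**SW12**, Theorem 3.2]. Assertions (1) and (2) below, and the corollary, are from [**SW04**].

**Theorem 2.4.** *Suppose that $\lambda=0$. Then $\Delta_l(u,1)=0$. Put $P(u)=\dfrac{\partial\Delta_l}{\partial u_d}(u,1)$. For suitable representatives of $\Delta_l$ and $\Delta_{l'}$, and for all $q\geq 0$,*
$$\Delta_{l(q)}\doteq\Delta_{l'}+q\,\delta P. \tag{2.1}$$
*In particular:*

(1) *normalized as in* (2.1)*, the polynomials $\Delta_{l(q)}$ eventually have a fixed set of exponents, and $\frac1q\Delta_{l(q)}\to\delta P$ coefficient by coefficient;*

(2) *if $(u_d-1)^2$ divides $\Delta_l$, then $\Delta_{l(q)}\doteq\Delta_{l'}$ for all $q$.*

**Corollary 2.5.** *If $\lambda=0$, then $\frac1qM(\Delta_{l(q)})\to M(P)$ as $q\to\infty$.*

## 3. Proof of Theorem 2.2.

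We begin with a consequence of Hurwitz's theorem.

**Lemma 3.1.** *Let $F_n$ be entire functions converging to $F\not\equiv0$ uniformly on compact sets. Then $\int_0^1\log|F_n(s)|\,ds$ converges to the finite limit $\int_0^1\log|F(s)|\,ds$.*

**Proof.** Choose a closed disk $B\supset[0,1]$ with no zero of $F$ on its boundary. Let $z_1,\dots,z_k$ be the zeros of $F$ in $B$, listed with multiplicity. By Hurwitz's theorem, for large $n$ the function $F_n$ has exactly $k$ zeros in $B$, and they can be numbered so that $z_{n,j}\to z_j$. Write
$$F_n(s)=H_n(s)\prod_j(s-z_{n,j}),\qquad F(s)=H(s)\prod_j(s-z_j).$$
Then $H_n\to H$ uniformly on $\partial B$, and hence on $B$ by the maximum principle. Since $H$ has no zero in $B$, we have $\log|H_n|\to\log|H|$ uniformly on $[0,1]$.

It remains to check that $\int_0^1\log|s-z|\,ds$ is finite and continuous in $z=\xi+i\eta$. This integral equals $\int_{-\xi}^{1-\xi}\log|t-i\eta|\,dt$. Since $\log|t|\le\log|t-i\eta|\le|t|+|\eta|$, dominated convergence applies. ∎

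The next lemma is the heart of the proof. On an arc of length $2\pi/q$, the variable $x$ hardly moves while $x^q$ goes once around the circle.

**Lemma 3.2.** *If $f(x,y)$ is a nonzero complex Laurent polynomial, then $m(f(x,x^q))\to m(f)$ as $q\to\infty$.*

**Proof.** If $f(\alpha,y)$ vanishes identically for some $\alpha$ with $|\alpha|=1$, then $x-\alpha$ divides $f$. As $m(x-\alpha)=0$, cancelling this factor changes neither $m(f)$ nor $m(f(x,x^q))$. We may therefore assume that there is no such $\alpha$.

Write $e(t)=e^{2\pi it}$, and for real $\theta,\varepsilon$ put
$$\Phi(\theta,\varepsilon)=\int_0^1\log\big|f\big(e(\theta+\varepsilon s),\,e(s)\big)\big|\,ds .$$
The function $s\mapsto f(e(\theta+\varepsilon s),e(s))$ is entire. It varies continuously with $(\theta,\varepsilon)$, uniformly for $s$ in compact sets, and it is not identically zero when $\varepsilon=0$. By Lemma 3.1, $\Phi$ is finite and continuous at every point $(\theta,0)$. By compactness, $\Phi(\theta,\varepsilon)\to\Phi(\theta,0)$ as $\varepsilon\to0$, uniformly for $\theta\in[0,1]$.

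Now cut $[0,1]$ into $q$ equal intervals, and substitute $t=(j+s)/q$ on the $j$th. Then $e(qt)=e(s)$, so
$$m(f(x,x^q))=\int_0^1\log|f(e(t),e(qt))|\,dt=\frac1q\sum_{j=0}^{q-1}\Phi\Big(\frac jq,\frac1q\Big).$$
Up to an error that tends to $0$, this is a Riemann sum for the continuous function $\Phi(\theta,0)$. Its limit is $\int_0^1\Phi(\theta,0)\,d\theta=m(f)$. ∎

Further variables can be carried along as parameters.

**Corollary 3.3.** *Let $f(u,y)$ be a complex Laurent polynomial, and let $0\ne\kappa\in\mathbf Z^{d-1}$. Then $M(f(u,u^{q\kappa}))\to M(f)$ as $q\to\infty$.*

**Proof.** Assume that $f\neq0$. The vector $\kappa$ is a positive multiple of a member of some basis of $\mathbf Z^{d-1}$. So a monomial change of variables replaces $u$ by $(x,w)$, with $w=(w_1,\dots,w_{d-2})$, in such a way that $u^\kappa=x^k$ for some $k\geq1$. It thus suffices to show that $m(f(x,w,x^q))\to m(f)$.

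Write $f=\sum c_{ij}(w)x^iy^j$. Let $c$ be the nonzero coefficient $c_{ij}$ for which $j$ is largest and, subject to that, $i$ is largest. Once $q$ exceeds the difference of any two exponents $i$ that occur, this pair $(i,j)$ alone maximizes $i+qj$.

For almost every $w\in\mathbf S^{d-2}$ we have $c(w)\ne0$, and then $c(w)$ is the leading coefficient of $x\mapsto f(x,w,x^q)$. By (1.1), the logarithmic measure $\psi_q(w)$ of this one-variable polynomial satisfies
$$\log|c(w)|\ \le\ \psi_q(w)\ \le\ \log\max_{\mathbf S^d}|f| .$$
Both bounds are integrable and independent of $q$. By Lemma 3.2, $\psi_q(w)\to m(f(\cdot,w,\cdot))$ for almost every $w$. Integrate over $w$, using dominated convergence. ∎

**Proof of Theorem 2.2.** Because $d\geq2$, the connected manifold $E$ has a boundary component other than $T$. It can therefore be built from the collar $T\times[0,1]$ with handles of index $1$ and $2$ only. There are equally many of each, since $\chi(E)=0=\chi(T)$. Hence
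$$\pi_1E=\langle a,b,x_1,\dots,x_n\mid aba^{-1}b^{-1},\,r_1,\dots,r_n\rangle,\qquad\bar a=u_d,\quad\bar b=u^\lambda .$$
Surgery adds the relator $ab^q$. This makes $a$ a power of $b$, so the commutator can be dropped, and the group of $l(q)$ is
$$\langle a,b,x_1,\dots,x_n\mid ab^q,\,r_1,\dots,r_n\rangle .$$
Its abelianization is obtained from that of $\pi_1E$ by the substitution $\phi_q\colon u_d\mapsto u^{-q\lambda}$. The Alexander matrices of $l$ and $l(q)$ are therefore
$$A=\begin{pmatrix}1-u^\lambda&u_d-1&0\\ *&*&C\end{pmatrix},\qquad
A_q=\begin{pmatrix}1&u^{-q\lambda}\sum_{i=0}^{q-1}u^{i\lambda}&0\\ *&*&\phi_q(C)\end{pmatrix}.\tag{3.1}$$
Here $C$ is an $n\times n$ block, and the last $n$ rows of $A_q$ are the images under $\phi_q$ of those of $A$.

Delete the first column of $A$ and the second column of $A_q$. Lemma 1.1 gives
$$(u_d-1)\det C\doteq(u_d-1)\,\Delta_l,\qquad \delta\,\phi_q(\det C)\doteq(u^\lambda-1)\,\Delta_{l(q)} .$$
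Consequently
$$(u^\lambda-1)\,\Delta_{l(q)}(u)\doteq\delta\,\Delta_l(u,u^{-q\lambda}).\tag{3.2}$$
Since $\lambda\ne0$, both $u^\lambda-1$ and $\delta$ have Mahler measure $1$. Thus $M(\Delta_{l(q)})=M(\Delta_l(u,u^{-q\lambda}))$, which tends to $M(\Delta_l)$ by Corollary 3.3 with $\kappa=-\lambda$. ∎

## 4. Proof of Theorem 2.4.

The matrices (3.1) were obtained without any hypothesis on $\lambda$. When $\lambda=0$, every $\phi_q$ is the substitution $\phi\colon u_d\mapsto1$, and the top rows of $A$ and $A_q$ are
$$(0,\,u_d-1,\,0,\dots,0)\qquad\text{and}\qquad(1,\,q,\,0,\dots,0).$$
Since $\phi(\bar a)=\phi(\bar b)=1$, some other generator $x_j$ has $\phi(\bar x_j)\ne1$. Put $v=\bar x_j-1$, so that $\phi(v)\neq0$.

Delete the column of $x_j$ from $A$, and let $X,Y\in\mathcal R_d$ be the cofactors of the first two entries of the top row. The corresponding cofactors for $A_q$ are $\phi(X)$ and $\phi(Y)$. Lemma 1.1 gives
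$$(u_d-1)\,Y\doteq v\,\Delta_l,\qquad\delta\,\big(\phi(X)+q\,\phi(Y)\big)\doteq\phi(v)\,\Delta_{l(q)} .\tag{4.1}$$
Normalize $\Delta_l$ so that the first relation is an equality. Normalize $\Delta_{l'}$ so that the second is an equality for $q=0$, that is, $\delta\,\phi(X)=\phi(v)\Delta_{l'}$.

Setting $u_d=1$ in the first relation shows that $\Delta_l(u,1)=0$. Differentiating it at $u_d=1$ then gives $\phi(Y)=\phi(v)P$. The second relation becomes
$$\phi(v)\,(\Delta_{l'}+q\,\delta P)\doteq\phi(v)\,\Delta_{l(q)},$$
and cancelling $\phi(v)$ proves (2.1).

Assertion (1) holds because each coefficient in (2.1) is an affine function of $q$. Assertion (2) holds because its hypothesis forces $P=0$. ∎

Corollary 2.5 also needs a continuity theorem of Boyd [**Boy98**]. For completeness we derive it from Lemma 3.1.

**Lemma 4.1.** *Let $f_n$ be complex Laurent polynomials with exponents in a fixed finite set, converging coefficient by coefficient to $f\ne0$. Then $m(f_n)\to m(f)$.*

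**Proof.** We use induction on the number of variables, the case of constants being clear. After multiplying by a power of one variable $x$, write $f_n=\sum_{j=0}^Nc_{n,j}(w)x^j$ and $f=\sum_{j=0}^Nc_j(w)x^j$. Fix $j$ with $c_j\ne0$, and take $n$ large enough that $c_{n,j}\neq0$.

Put $\psi_n(w)=m(f_n(\cdot,w))$. Lemma 3.1, applied to $s\mapsto f_n(e(s),w)$, shows that $\psi_n(w)\to m(f(\cdot,w))$ for almost every $w$ in the torus. Expressing the coefficients of $f_n(\cdot,w)$ through its roots and using (1.1), we obtain
$$\log|c_{n,j}(w)|-N\log2\ \le\ \psi_n(w)\ \le\ K,$$
where the constant $K$ is a common upper bound for the functions $\log|f_n|$ on the torus. Fatou's lemma, applied to $K-\psi_n$ and to $\psi_n-\log|c_{n,j}|$, yields
$$\limsup m(f_n)\le m(f),\qquad\liminf\big(m(f_n)-m(c_{n,j})\big)\ge m(f)-m(c_j).$$
Finally, $m(c_{n,j})\to m(c_j)$ by the induction hypothesis. ∎

**Proof of Corollary 2.5.** By (2.1), $\frac1qM(\Delta_{l(q)})=M(\delta P+\frac1q\Delta_{l'})$. If $P=0$, this tends to $0=M(P)$. Otherwise Lemma 4.1 shows that it tends to $M(\delta P)=M(P)$. ∎

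**Example 4.2.** For the Whitehead link, $\lambda=0$, $\Delta_l\doteq(u_1-1)(u_2-1)$ and $\Delta_{l'}\doteq1$. Formula (2.1) gives $\Delta_{l(q)}\doteq q(u_1-1)^2\pm u_1^k$, and the symmetry of knot polynomials forces $k=1$. We recover the polynomials $qu_1^2-(2q\mp1)u_1+q$ of the twist knots. By Corollary 2.5, their Mahler measures are asymptotic to $q$.
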